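\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\liml}{\stackrel{\mathcal L}{\longrightarrow}}

\title{A short proof of the limit theorems for\\
a Robbins--Monro estimator of a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bercu and Fraysse estimate the shift of an unknown periodic regression
function by a projected Robbins--Monro algorithm, and show that the estimator
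is consistent and asymptotically normal. We give a short proof of this result,
based on the fact that the tangent of the error has an exactly linear drift.
One Taylor expansion and Kronecker's lemma reduce the error to a weighted sum of
independent and identically distributed random variables. We need no tightness
argument, no preliminary rate of convergence and no limit theorem for
stochastic algorithms, and the noise only needs a finite variance. The same
identity gives the law of iterated logarithm, the quadratic strong law, and a
short treatment of the associated Nadaraya--Watson estimator.
\end{abstract}

\section{Introduction}\label{sec1}

Temperatures, circadian rhythms and heartbeats repeat a pattern whose phase can
matter more than the pattern itself. The shape-invariant models of Lawton,
Sylvestre and Maggio \cite{LSM} describe data of this kind. The simplest of
them is
\begin{equation}\label{model}
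Y_n=f(X_n-\theta)+\veps_n,\qquad n\geq1,
\end{equation}
where both the periodic function $f$ and the shift $\theta$ are unknown. In
related models, shifts have been estimated by penalized likelihood \cite{DGT}
and by minimizing a Fourier contrast \cite{GLM}. Bercu and Fraysse \cite{BF}
found a Robbins--Monro algorithm \cite{RM} that estimates $\theta$ without
estimating $f$. Their main result is the almost sure convergence and the
asymptotic normality of this estimator, completed by a law of iterated
logarithm and a quadratic strong law. Our purpose is to prove all of these by
one elementary calculation.

In \cite{BF}, asymptotic normality is obtained from a localized proof of
tightness and a general theorem of Kushner and Yin \cite{KY}. The two strong
laws are taken from the general theory as well \cite{GK,Pel}. Direct proofs of
asymptotic normality for stochastic algorithms go back to Chung \cite{Chung},
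Sacks \cite{Sacks} and Fabian \cite{Fab}. The usual method is to linearize the
drift at its root, and then to show that the error so made does not affect the
limit. Renlund \cite{Ren}, following Fabian, does this with Egorov's theorem
and a comparison process. Lelong \cite{Lel} uses a localized second moment
bound, and Zhang \cite{Zhang} compares random products with deterministic ones.
For model \eqref{model} with an unknown design density, Fraysse \cite{Fra} uses
both a localized moment bound and random products.

We change variables so that there is no linearization error. Let $f_1$ be the
first Fourier coefficient of $f$. On average, the estimation error $u$ follows
the first of the two differential equations
\begin{equation}\label{ode}
\dot u=-|f_1|\sin(2\pi u),\qquad\qquad \dot w=-2\pi|f_1|\,w,
\end{equation}
and the substitution $w=\tan(\pi u)/\pi$ turns it into the second. The
projection in the algorithm keeps $u$ away from the poles of the tangent. In
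the variable $w$, the drift therefore differs from a linear one only by a
discretization error of order $n^{-2}$, however slowly the algorithm might
converge. Such an error can simply be summed. This is Lemma~\ref{lem} below.

The ingredients are classical. The half-angle substitution is the standard way
to integrate \eqref{ode}, an equation familiar from the theory of phase locking
\cite{Adler}. We have not seen it applied to this algorithm. The idea of
deducing limit theorems from an almost sure approximation of a Robbins--Monro
process by a weighted sum is found in Kersting \cite{Ker} and Ruppert
\cite{Rup}, whose results are the closest in form to Lemma~\ref{lem}. See also
Lai and Robbins \cite{LR} for the logarithmic growth of the sum of squared
errors. For consistency we keep the argument of Robbins and Siegmund \cite{RS},
which is also the one used in \cite{BF}, and write it out in full.

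Section~\ref{sec2} states the main results, which concern $\theta$.
Section~\ref{sec3} states their consequences for the estimation of $f$. The
main results are proved in Section~\ref{sec4}, which can be read directly after
Section~\ref{sec2}, and the nonparametric ones in Section~\ref{sec5}.

\section{Estimation of the shift}\label{sec2}

Throughout, $(X_n)$ and $(\veps_n)$ are independent of each other, each is an
i.i.d.\ sequence, and $\veps_n$ has mean zero and variance
$\sigma^2\in(0,\infty)$. We work under the following hypotheses.
\begin{itemize}
\item[$(\mathcal H_1)$] The density $g$ of $X_n$ vanishes outside $[-1/2,1/2]$,
and its restriction to this interval is continuous and positive.
\item[$(\mathcal H_2)$] The function $f$ is even, bounded and $1$-periodic, and
$f_1=\int_{-1/2}^{1/2}\cos(2\pi x)f(x)\,dx\neq0$.
\end{itemize}
Let $\Pi$ be the projection on $\Theta=[-1/4,1/4]$. Starting from
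$\wh\theta_0\in\Theta$, independent of the observations, the estimator of
\cite{BF} is
\begin{equation}\label{algo}
\wh\theta_n=\Pi\Bigl(\wh\theta_{n-1}+\frac{\sign(f_1)}{n}\,T_n\Bigr),
\qquad
T_n=\frac{\sin(2\pi(X_n-\wh\theta_{n-1}))}{g(X_n)}\,Y_n .
\end{equation}

\begin{theorem}\label{thmas}
Under $(\mathcal H_1)$ and $(\mathcal H_2)$, if $|\theta|<1/4$, then
$\wh\theta_n\to\theta$ a.s. Moreover, almost surely, the argument of $\Pi$ in
\eqref{algo} lies in $\Theta$ for all but finitely many $n$.
\end{theorem}

To describe the fluctuations when $4\pi|f_1|>1$, set
\[
\varphi(\theta)=\int_{-1/2}^{1/2}\frac{\sin^2(2\pi(x-\theta))}{g(x)}
\bigl(f^2(x-\theta)+\sigma^2\bigr)\,dx,
\qquad
\xi^2(\theta)=\frac{\varphi(\theta)}{4\pi|f_1|-1}.
\]

\begin{theorem}\label{thmclt}
Under $(\mathcal H_1)$ and $(\mathcal H_2)$, if $|\theta|<1/4$ and
$4\pi|f_1|>1$, then
\[
\sqrt n\,(\wh\theta_n-\theta)\liml\cN(0,\xi^2(\theta)).
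\]
\end{theorem}

\begin{theorem}\label{thmlil}
Under the hypotheses of Theorem~\ref{thmclt}, for either choice of sign,
\begin{equation}\label{lil}
\limsup_{n\to\infty}\ \pm\Bigl(\frac{n}{2\log\log n}\Bigr)^{1/2}
(\wh\theta_n-\theta)=\xi(\theta)\qquad\text{a.s.},
\end{equation}
and
\begin{equation}\label{qsl}
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n(\wh\theta_k-\theta)^2
=\xi^2(\theta)\qquad\text{a.s.}
\end{equation}
\end{theorem}

These are Theorems 2.1--2.3 of \cite{BF}, without the assumptions made there
that $g$ is twice differentiable and, in the last two, that the noise has a
moment of order greater than $2$. They are proved in Section~\ref{sec4}.

\begin{rem}\label{remrates}
The proof also covers small values of $a=2\pi|f_1|$. Under the hypotheses of
Theorem~\ref{thmas},
\begin{equation}\label{rate}
\wh\theta_n-\theta=o(n^{-b})\quad\text{a.s.}\qquad
\text{whenever } 0<b<\min(a,1/2).
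\end{equation}
If $a=1/2$, then
$\sqrt{n/\log n}\,(\wh\theta_n-\theta)\liml\cN(0,\varphi(\theta))$. If $a<1/2$,
then $n^a(\wh\theta_n-\theta)$ converges a.s.\ to a finite random variable $L$.
See Section~\ref{sec44}.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thmas} is unchanged for any positive steps with
$\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$ in place of $1/n$. Using the
steps $\gamma/n$ amounts to multiplying the data by $\gamma$. Thus
Theorems~\ref{thmclt} and~\ref{thmlil} hold for these steps with
$\xi^2(\theta)=\gamma^2\varphi(\theta)/(4\pi\gamma|f_1|-1)$, provided that
$4\pi\gamma|f_1|>1$.
\end{rem}

\section{Estimation of the regression function}\label{sec3}

In this section we add one hypothesis.
\begin{itemize}
\item[$(\mathcal H_3)$] The function $f$ is Lipschitz.
\end{itemize}
Let $K$ be a bounded probability density with compact support, let
$\nu^2=\int K^2$, and let $h_n=n^{-\alpha}$ with $0<\alpha<1$. The recursive
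Nadaraya--Watson estimator of \cite{BF} is
\[
\wh f_n(x)=\frac{\sum_{k=1}^n(W_k(x)+W_k(-x))Y_k}{\sum_{k=1}^n(W_k(x)+W_k(-x))},
\qquad
W_k(x)=\frac1{h_k}K\Bigl(\frac{X_k-\wh\theta_{k-1}-x}{h_k}\Bigr),
\]
with the convention $0/0=0$.

\begin{theorem}\label{thmnwas}
Under $(\mathcal H_1)$--$(\mathcal H_3)$, if $|\theta|<1/4$ and $|x|\leq1/2$,
then $\wh f_n(x)\to f(x)$ a.s.
\end{theorem}

\begin{theorem}\label{thmnwclt}
Suppose in addition that $\alpha>1/3$ and that
\begin{equation}\label{extra}
|\theta+x|\neq1/2,\quad|\theta-x|\neq1/2,\qquad\text{and}\qquad
4\pi|f_1|>1-\alpha.
\end{equation}
Put $G=g(\theta+x)+g(\theta-x)$, and let $\kappa=1$ if $x\neq0$ and $\kappa=2$
if $x=0$. Then
\[
\sqrt{nh_n}\,\bigl(\wh f_n(x)-f(x)\bigr)\liml
\cN\Bigl(0,\frac{\kappa\sigma^2\nu^2}{(1+\alpha)G}\Bigr).
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec5}.

\begin{rem}
Conditions \eqref{extra} are absent from the statement of Theorem 3.2 of
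\cite{BF}. Its proof, however, uses the continuity of $g$ at $\theta\pm x$, and
also \eqref{qsl}, which requires $4\pi|f_1|>1$. Section~\ref{sec53} shows that
neither the restriction on $x$ nor the one on $f_1$ can be dropped.
\end{rem}

\section{Proofs of the parametric results}\label{sec4}

We write $C$ for deterministic constants. For random sequences, $O$ and $o$
are meant almost surely. Two textbook facts are used repeatedly. First, a
series of martingale differences $d_n$ converges a.s.\ if
$\sum\dE[d_n^2]<\infty$. Second, by Kronecker's lemma, if $\sum x_n$ converges
and $0<b_n\uparrow\infty$, then $\sum_{k\leq n}b_kx_k=o(b_n)$.

Let $a=2\pi|f_1|$ and $u_n=\wh\theta_n-\theta$. The error $u_n$ stays in
$I=\Theta-\theta$, a compact subinterval of $(-1/2,1/2)$ that contains $0$. Let
$\cF_n=\sigma(\wh\theta_0,X_1,\veps_1,\dots,X_n,\veps_n)$ and
\[
(A_n,B_n)=\sign(f_1)\frac{Y_n}{g(X_n)}
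\bigl(\sin(2\pi(X_n-\theta)),\ \cos(2\pi(X_n-\theta))\bigr).
\]
These pairs are i.i.d.\ and square integrable, and $(A_n,B_n)$ is independent
of $\cF_{n-1}$. Since $f$ is even and periodic,
\[
\dE[A_n]=0,\qquad\dE[B_n]=|f_1|,\qquad\dE[A_n^2]=\varphi(\theta)>0.
\]
By the subtraction formula for the sine, $\tau_n=\sign(f_1)T_n$ satisfies
\begin{equation}\label{tau}
\tau_n=A_n\cos(2\pi u_{n-1})-B_n\sin(2\pi u_{n-1}).
\end{equation}
In particular, $\dE[\tau_n|\cF_{n-1}]=-|f_1|\sin(2\pi u_{n-1})$ and
$\dE[\tau_n^2|\cF_{n-1}]\leq C$.

\subsection{Proof of Theorem \ref{thmas}}

As $\theta\in\Theta$, we have $|u_n|\leq|u_{n-1}+\tau_n/n|$. The continuous
function $\sin(2\pi u)/u$ is positive on $I$, so for some $c>0$,
\[
\dE[u_n^2|\cF_{n-1}]\leq u_{n-1}^2-\frac cn\,u_{n-1}^2+\frac C{n^2}.
\]
Taking expectations and summing gives
\begin{equation}\label{sum}
\sum_{n\geq1}\frac{\dE[u_{n-1}^2]}{n}<\infty.
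\end{equation}
Also, $u_n^2+C\sum_{k>n}k^{-2}$ is a nonnegative supermartingale, so $u_n^2$
converges a.s. By \eqref{sum}, its limit is $0$. Finally, each time the argument
of $\Pi$ lies outside $\Theta$ we have $|\wh\theta_n|=1/4$. This happens only
finitely often, because $\wh\theta_n\to\theta$ and $|\theta|<1/4$. \qed

\subsection{Proof of Theorem \ref{thmclt}}

Put $\psi(u)=\tan(\pi u)/\pi$ and $w_n=\psi(u_n)$. The function $\psi$ is smooth
on $I$, with $\psi(0)=0$ and $\psi'(0)=1$. Hence $|w_n|\leq C|u_n|\leq C$ and,
by Theorem~\ref{thmas}, $u_n=(1+o(1))w_n$.

\begin{lemma}\label{lem}
Under the hypotheses of Theorem~\ref{thmas}, there is an a.s.\ convergent
series $\sum\rho_n$ such that, for all $n\geq1$,
\begin{equation}\label{key}
n^aw_n=\sum_{k=1}^nk^{a-1}A_k+\sum_{k=1}^nk^{a-1/2}\rho_k.
\end{equation}
\end{lemma}

\begin{proof}
The double-angle formulas give
\[
\psi'(u)\sin(2\pi u)=2\pi\psi(u),\qquad
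\psi'(u)\cos(2\pi u)=1-\pi^2\psi^2(u).
\]
Multiplying \eqref{tau} by $\psi'(u_{n-1})$, we obtain the exact identity
\[
\psi'(u_{n-1})\tau_n=-aw_{n-1}+A_n-e_n,\qquad
e_n=\pi^2w_{n-1}^2A_n+2\pi w_{n-1}(B_n-|f_1|).
\]
Here $\dE[e_n|\cF_{n-1}]=0$ and $\dE[e_n^2]\leq C\,\dE[u_{n-1}^2]$. By
Theorem~\ref{thmas}, almost surely $u_n=u_{n-1}+\tau_n/n$ for all large $n$.
For such $n$, Taylor's formula on $I$ gives
\[
w_n=\Bigl(1-\frac an\Bigr)w_{n-1}+\frac{A_n-e_n}{n}
+O\Bigl(\frac{\tau_n^2}{n^2}\Bigr).
\]
Define $\rho_n$, for every $n\geq1$, by
\[
n^aw_n-(n-1)^aw_{n-1}=n^{a-1}A_n+n^{a-1/2}\rho_n,
\]
so that \eqref{key} holds by telescoping. Since
$n^a(1-a/n)=(n-1)^a+O(n^{a-2})$ and $(w_n)$ is bounded,
\[
\rho_n=-\frac{e_n}{\sqrt n}+O\Bigl(\frac{1+\tau_n^2}{n^{3/2}}\Bigr).
\]
The martingale series $\sum e_n/\sqrt n$ converges a.s.\ by \eqref{sum}. The
positive series $\sum(1+\tau_n^2)n^{-3/2}$ converges a.s.\ because its
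expectation is finite.
\end{proof}

Now assume that $a>1/2$. By Kronecker's lemma, the last sum in \eqref{key} is
$o(n^{a-1/2})$. Therefore
\begin{equation}\label{repr}
\sqrt n\,u_n=(1+o(1))Z_n+o(1),\qquad\text{where}\quad
Z_n=n^{1/2-a}\sum_{k=1}^nk^{a-1}A_k.
\end{equation}
The weights $c_{nk}=n^{1/2-a}k^{a-1}$ satisfy $\sum_{k\leq n}c_{nk}^2\to1/(2a-1)$
and $c_n^*=\max_{k\leq n}c_{nk}\to0$. For $\delta>0$, the Lindeberg sum of $Z_n$
is at most $C\,\dE[A_1^2\ind_{\{|A_1|>\delta/c_n^*\}}]$, which tends to $0$. By
Lindeberg's theorem for independent random variables,
$Z_n\liml\cN(0,\varphi(\theta)/(2a-1))$. As $2a-1=4\pi|f_1|-1$, the theorem
follows from \eqref{repr}. \qed

\subsection{Proof of Theorem \ref{thmlil}}

We use the law of iterated logarithm for weighted sums of Chow and Teicher
\cite{CT}: if the $A_k$ are i.i.d.\ with mean $0$ and variance $v\in(0,\infty)$,
and if the constants $c_k$ satisfy $s_n^2=\sum_{k\leq n}c_k^2\to\infty$ and
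$nc_n^2=O(s_n^2)$, then
\[
\limsup_{n\to\infty}\frac{\sum_{k\leq n}c_kA_k}{\sqrt{2s_n^2\log\log s_n^2}}
=\sqrt v\qquad\text{a.s.}
\]
Apply it to $\pm A_k$ with $c_k=k^{a-1}$, for which
$s_n^2\sim n^{2a-1}/(2a-1)$. This gives
$\limsup\pm Z_n/\sqrt{2\log\log n}=\xi(\theta)$ a.s., and \eqref{lil} follows
from \eqref{repr}.

For \eqref{qsl}, let $Z_0=0$ and $r_k=(k/(k+1))^{a-1/2}$. Then
$Z_k=r_{k-1}Z_{k-1}+A_k/\sqrt k$. Squaring and summing,
\[
\sum_{k=1}^{n-1}(1-r_k^2)Z_k^2=\sum_{k=1}^n\frac{A_k^2}{k}
+2\sum_{k=2}^n\frac{r_{k-1}Z_{k-1}A_k}{\sqrt k}-Z_n^2.
\]
The first sum on the right is equivalent to $\varphi(\theta)\log n$, by the
strong law of large numbers and summation by parts. The terms of the second are
martingale differences with second moments $O(1/k)$. After division by $\log k$
they form an a.s.\ convergent series, so this sum is $o(\log n)$. Lastly,
$Z_n^2=O(\log\log n)$. Since $1-r_k^2\sim(2a-1)/k$, we get
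$\sum_{k\leq n}Z_k^2/k\sim\xi^2(\theta)\log n$ a.s. This proves \eqref{qsl},
because $ku_k^2=Z_k^2+o(1+Z_k^2)$ by \eqref{repr}. \qed

\subsection{Proof of Remark \ref{remrates}}\label{sec44}

For $b<1/2$, the series $\sum(k^{b-1}A_k+k^{b-1/2}\rho_k)$ converges a.s., by
$\sum k^{2b-2}<\infty$ and Abel's test. If $b<a$, Kronecker's lemma shows that
\eqref{key} is $o(n^{a-b})$, which is \eqref{rate}. If $a<1/2$, the choice $b=a$
shows that \eqref{key} converges. If $a=1/2$, then
$\sqrt n\,w_n=\sum_{k\leq n}k^{-1/2}A_k+O(1)$, and Lindeberg's theorem applies
as above with $c_{nk}=(k\log n)^{-1/2}$. \qed

\section{Proofs of the nonparametric results}\label{sec5}

Fix $x$ and write $\omega_k=W_k(x)+W_k(-x)$. When $D_n=\sum_{k\leq n}\omega_k$
is positive,
\[
\wh f_n(x)-f(x)=\frac{M_n+R_n}{D_n},\qquad
M_n=\sum_{k=1}^n\omega_k\veps_k,\quad
R_n=\sum_{k=1}^n\omega_k\bigl(f(X_k-\theta)-f(x)\bigr).
\]
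If $\omega_k\neq0$, then $X_k-\theta$ is within $Ch_k+|u_{k-1}|$ of $x$ or of
$-x$. Since $f$ is even and Lipschitz,
\begin{equation}\label{bias}
|R_n|\leq C\sum_{k=1}^n\omega_k(h_k+|u_{k-1}|).
\end{equation}
Moreover, $0\leq\omega_k\leq Ck^\alpha$ and
\begin{equation}\label{mk}
m_k=\dE[\omega_k|\cF_{k-1}]=\int K(z)\bigl(g(\wh\theta_{k-1}+h_kz+x)
+g(\wh\theta_{k-1}+h_kz-x)\bigr)\,dz\leq C.
\end{equation}

\subsection{Proof of Theorem \ref{thmnwas}}

The last two bounds give $\dE[\omega_k^2]\leq Ck^\alpha$. Hence the martingale
series $\sum\omega_k\veps_k/k$ and $\sum(\omega_k-m_k)/k$ converge a.s., and
\[
M_n=o(n),\qquad D_n=\sum_{k=1}^nm_k+o(n).
\]
If $|t|\leq1/2$, at least one of $t\pm x$ lies in $[-1/2,1/2]$. So \eqref{mk}
gives $m_k\geq\min_{[-1/2,1/2]}g$ for large $k$, and $\liminf D_n/n>0$ a.s. Thus
$M_n/D_n\to0$. By \eqref{bias}, $|R_n|/D_n$ is bounded by a weighted average of
a sequence tending to $0$, with total weight $D_n\to\infty$. It therefore tends
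to $0$ as well. \qed

\subsection{Proof of Theorem \ref{thmnwclt}}

Let $b_n=n^{(1+\alpha)/2}=n/\sqrt{nh_n}$. As $g$ is continuous at
$\theta\pm x$, we have $m_k\to G$, so $D_n/n\to G>0$ a.s. The hypotheses allow
us to choose $b$ with $(1-\alpha)/2<b<\min(a,1/2,\alpha)$. By \eqref{rate} and
\eqref{bias}, $R_n=O(\sum_{k\leq n}\omega_kk^{-b})$. This sum has expectation
$O(n^{1-b})=o(b_n)$, so $R_n/b_n\to0$ in probability.

For $M_n$ we use the martingale central limit theorem
\cite[Corollary 3.1]{HH}. It states that $b_n^{-1}\sum_{k\leq n}d_k\liml\cN(0,v)$
for square integrable martingale differences $d_k$ such that, in probability and
for every $\delta>0$,
\[
b_n^{-2}\sum_{k\leq n}\dE[d_k^2|\cF_{k-1}]\to v,\qquad
b_n^{-2}\sum_{k\leq n}\dE[d_k^2\ind_{\{|d_k|>\delta b_n\}}|\cF_{k-1}]\to0.
\]
Take $d_k=\omega_k\veps_k$. If $x\neq0$, then $W_k(x)W_k(-x)=0$ for large $k$,
while $\omega_k=2W_k(0)$ if $x=0$. In both cases, the change of variables used in
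\eqref{mk} gives $h_k\dE[\omega_k^2|\cF_{k-1}]\to\kappa\nu^2G$ a.s. The first
condition therefore holds with $v=\kappa\sigma^2\nu^2G/(1+\alpha)$. Since
$\omega_k\leq Cn^\alpha$ for $k\leq n$, the second expression is at most
$C\,\dE[\veps_1^2\ind_{\{C|\veps_1|>\delta n^{(1-\alpha)/2}\}}]$, which tends to
$0$. Slutsky's lemma gives the limit $\cN(0,v/G^2)$. \qed

\subsection{The restrictions in Theorem \ref{thmnwclt}}\label{sec53}

In both examples, $g$ is the uniform density and $\alpha>1/3$.

First take $\theta=0$, $x=1/2$ and $4\pi|f_1|>1$. Then
$g(t+x)+g(t-x)=1$ for $0<|t|<1$. Hence $m_k=1$ and
$h_k\dE[\omega_k^2|\cF_{k-1}]=\nu^2$ for large $k$, and the proof above gives the
limiting variance $\sigma^2\nu^2/(1+\alpha)$. This is twice the value given by
the formula of Theorem~\ref{thmnwclt}, in which $G=2$.

Next take $\theta=1/5$, $x=2/5$ and $f(t)=-\lambda|t|$ on $[-1/2,1/2]$, so that
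$a=2\lambda/\pi$. Choose $\lambda>0$ with $a<(1-\alpha)/2$, and let
$L=\lim n^au_n$. As $\theta+x>1/2$, for large $k$ the condition $\omega_k\neq0$
forces $X_k-\theta=-x+u_{k-1}+O(h_k)$. Since $a<\alpha$, it follows that
$f(X_k-\theta)-f(x)=(\lambda L+o(1))k^{-a}$. Using $D_n\sim n$ and summing by
parts,
\[
R_n=(\lambda L+o(1))\frac{n^{1-a}}{1-a}.
\]
Now $n^{1-a}/b_n\to\infty$, while $M_n/b_n$ still converges in law. So
$\sqrt{nh_n}\,|\wh f_n(x)-f(x)|\to\infty$ in probability, provided that
$\dP(L=0)=0$.

To check this, let $U_n=n^{1/2-a}\sum_{k>n}k^{a-1}A_k$. By Abel's inequality,
$\sum_{k>n}k^{a-1/2}\rho_k=o(n^{a-1/2})$. Hence \eqref{key} gives
$\sqrt n\,w_n+U_n\to0$ a.s.\ on $\{L=0\}$. But $U_n$ is independent of $w_n$, and
$U_n\liml\cN(0,\varphi(\theta)/(1-2a))$ by Lindeberg's theorem. By Fatou's lemma,
for every $\delta>0$,
\[
\dP(L=0)\leq\liminf_{n\to\infty}\ \sup_y\dP(|U_n-y|\leq\delta)\leq C\delta.
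\]
Thus $\dP(L=0)=0$.

\end{document}
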